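\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sm}{{\rm sm}}
\newcommand{\res}{{\rm res}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbf{H}}
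\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ft}{\mathfrak{t}}
\def\corr#1{\left\langle #1 \right\rangle}

\begin{document}

\title[Small transitions and quantum cohomology]
{Small transitions and quantum cohomology:\\
the Li--Ruan formula in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a Gorenstein projective variety with nef anticanonical class
has a small resolution $X_\res$ and a smoothing $X_\sm$. We prove, in every
dimension and for arbitrary singularities, that the one-point genus-zero
descendant invariants of $X_\sm$ with insertion supported on the smooth
locus are finite sums of those of $X_\res$. For other insertions these sums
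can diverge. When the smoothing family has smooth total space, as it does
for singular complete intersections, we recover the whole small
$J$-function of $X_\sm$ by continuing that of $X_\res$ to the point where
the exceptional Novikov variables equal one.
\end{abstract}

\maketitle

\section{Introduction}
Let $X_\sing$ be a normal Gorenstein projective variety of dimension $n$,
with canonical class $K$ and smooth locus $X_\reg\ne X_\sing$.
A \emph{small transition} is a diagram
\[
X_\res \xrightarrow{\ \pi\ } X_\sing \xleftarrow{\ r\ } X_\sm .
\]
Here $\pi$ is a projective resolution that contracts no divisor. The
variety $X_\sing$ is the fibre over $0$ of a flat projective family
$\cX\to B$ with smooth base, $X_\sm$ is a nearby smooth fibre, and $r$ is
the retraction.

Li and Ruan \cite{LR} proved that for $n=3$ each Gromov--Witten invariant
of $X_\sm$ is a finite sum of invariants of $X_\res$. In generating
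functions, this amounts to setting the Novikov variables of the exceptional
curves equal to one. Iritani and Xiao \cite{IX} asked what survives in
higher dimension. They found that the same specialization works for the
toric degenerations of $\Gr(2,4)$ and $\Gr(2,5)$, and made a conjecture for
partial flag varieties. Later work treats threefolds \cite{LLW,Mi,LWW} and,
in any dimension, toric hypersurfaces related by a toric blowup \cite{MS}.
All of these results rest on an explicit model of the singularities.
Our first theorem needs no such model.

\begin{theorem}\label{thm:A}
Consider a small transition with $-K$ nef. For
$0\ne\beta\in H_2(X_\sing,\Z)$, $\gamma\in H^*_c(X_\reg)$ and $k\ge0$, we have
\begin{equation}\label{eq:LR}
\sum_{d:\,\pi_*d=\beta}\corr{\gamma\psi^k}^{\res}_{0,1,d}
=\sum_{d:\,r_*d=\beta}\corr{\gamma\psi^k}^{\sm}_{0,1,d},
\end{equation}
and only finitely many terms are non-zero.
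\end{theorem}

Here $\gamma$ is extended by zero to $X_\sing$ and pulled back.
When $X_\sing$ is toric Fano and $\gamma$ is the point class, the formula
computes the quantum period of $X_\sm$; this case is accessible through
disc counts \cite{NNU,Ton}. For Calabi--Yau manifolds we obtain the
following.

\begin{corollary}\label{cor:CY}
Suppose that $K=0$. Let $\alpha_1,\alpha_2\in H^2(X_\sing)$ and
$\alpha_3\in H^{2n-4}(X_\sing)$. Then for every $\beta$ we have an equality
of finite sums
\[
\sum_{d:\,\pi_*d=\beta}
\corr{\pi^*\alpha_1,\pi^*\alpha_2,\pi^*\alpha_3}^{\res}_{0,3,d}
=\sum_{d:\,r_*d=\beta}
\corr{r^*\alpha_1,r^*\alpha_2,r^*\alpha_3}^{\sm}_{0,3,d}.
\]
For Calabi--Yau fourfolds this holds for all even classes
$\alpha_i\in H^*(X_\sing)$.
\end{corollary}

If $\gamma$ meets the singular locus, the left-hand side of \eqref{eq:LR}
can diverge, even in the sense of Abel (\S\ref{subsec:div}). To reach the
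remaining insertions we use analytic continuation. Let $J_d(z)$ be the
degree $d$ coefficient of the small $J$-function (\S\ref{sec:prelim}), and
let $A$ be any $\pi$-ample divisor. For a numerical class $\beta$ of curves
in $\cX$, put
\[
J^\res_\beta(q)=q^{A}\sum_{d:\,\pi_*d=\beta}q^{A\cdot d}J^\res_d(1),
\qquad
J^\sm_\beta=\sum_{d:\,r_*d=\beta}J^\sm_d(1).
\]
By homogeneity, nothing is lost by setting $z=1$.

\begin{theorem}\label{thm:B}
Consider a small transition with $-K$ nef and $\cX$ smooth.
\begin{enumerate}
\item[(a)] The series $J^\res_\beta(q)$, for all $\beta$, and their
derivatives span a finite-dimensional space over $\C(q)$. They converge for
small $q\neq0$ and continue meromorphically along all paths avoiding a fixed
finite set.
\item[(b)] There are a path from $0$ to $1$ and a linear map
$U\colon H^*(X_\res,\C)\to H_*(X_\sing,\C)$ such that
\[
\lim_{q\to1}U\bigl(a\cup J^\res_\beta(q)\bigr)=r_*\bigl(a\cup J^\sm_\beta\bigr)
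\]
for every $\beta$ and every polynomial $a$ in the divisor classes of $\cX$.
\end{enumerate}
\end{theorem}

The base $B$ may have any dimension. Thus the theorem applies whenever
$X_\sing$ is the zero locus of a regular section of a globally generated
bundle on a smooth projective variety: take for $\cX$ the universal zero
locus. The map $r_*$ is injective on the classes that occur in (b), so the
whole small $J$-function of $X_\sm$ is recovered.

This gives a subquotient statement of the kind proposed in \cite{IX,Mi}.
Let $Q$ be the Novikov variables dual to a basis $p$ of the numerical
divisor classes on $\cX$.

\begin{corollary}\label{cor:D}
In the setting of Theorem \ref{thm:B}, let $P$ be a polynomial in the
operators $Q_i\partial_{Q_i}$ with coefficients in
$\C[q]_{(q-1)}[\![Q]\!]$. If $P$ annihilates
$\sum_\beta Q^{p+\beta}J^\res_\beta(q)$, then $P|_{q=1}$ annihilates
$\sum_\beta Q^{p+\beta}J^\sm_\beta$. Hence the quantum $D$-module generated
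by the unit of $X_\sm$ is a quotient of the fibre at $q=1$ of the submodule
generated by the unit of $X_\res$ under these operators.
\end{corollary}

Our results concern genus zero only. We do not identify $U$, nor compare
pairings and integral structures as is done in \cite{MS}. Smoothness of
$\cX$ forces $X_\sing$ to be a local complete intersection, so the
degeneration of $\Gr(2,5)$ in \cite{IX} is covered by Theorem \ref{thm:A}
but not by Theorem \ref{thm:B}.

Theorem \ref{thm:A} is proved by a dimension count in the manner of
\cite{LR,Hu}, applied to two normal crossing degenerations that share a
component. For Theorem \ref{thm:B} we construct a smooth
$\C^\times$-variety that has $X_\res$ as a fixed component and $X_\sm$ as a
general fibre. Its equivariant quantum connection sees $X_\res$ as the
equivariant parameter $\lambda$ tends to $\infty$, and sees $X_\sm$ at
$\lambda=0$. We borrow the use of such a space and of its shift operators
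from Iritani's work on blowups \cite{Ir:blowup}. The main new point is
Theorem \ref{thm:poly}: the solutions that the shift operator produces at
$\lambda=0,z,2z,\dots$ depend polynomially on $\lambda$, coefficient by
coefficient. We deduce this from Musta\c{t}\u{a}'s theorem on jet schemes
\cite{Mus}, by an inclusion--exclusion over moving points in the spirit of
\cite{Li:DT}.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:geom}
contains a blowup construction common to both proofs. Theorem \ref{thm:A}
is proved in \S\ref{sec:A} and Theorem \ref{thm:B} in
\S\S\ref{sec:master}--\ref{sec:B}. We end with two examples and a
conjecture in \S\ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}
Cohomology is even, with rational coefficients unless stated otherwise.
A class in $H^{2i}$ has degree $i$. We write $A^*(X)\subset H^*(X)$ for the
span of the algebraic classes.

\subsection{The fundamental solution}
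Let $X$ be smooth and projective over an affine variety, possibly with a
torus action. The evaluation maps are proper, and we set
\[
S(m)=m+\sum_{d\ne0}Q^d\,\ev_{1*}\Bigl(\frac{\ev_2^*m}{z-\psi_1}
\cap[\overline M_{0,2}(X,d)]_\vir\Bigr).
\]
For a divisor class $\xi$ let $\partial_\xi Q^d=(\xi\cdot d)Q^d$. Then
\begin{equation}\label{eq:qde}
S\circ(z\partial_\xi+\xi\star)=(z\partial_\xi+\xi)\circ S .
\end{equation}
The small $J$-function is $J=S(1)=\sum_dQ^dJ_d(z)$, where $J_0=1$ and
\[
J_d(z)=\ev_*\Bigl(\frac1{z(z-\psi)}\cap[\overline M_{0,1}(X,d)]_\vir\Bigr)
\qquad(d\ne0).
\]
These series are homogeneous for $\deg z=1$ and $\deg Q^d=c_1(X)\cdot d$.

\subsection{The Givental cone}
Let $X$ be projective, and let $S(\tau)$ be the fundamental solution of big
quantum cohomology. The points of the Givental cone \cite{CG} are, up to
the sign of $z$, the vectors $zS(\tau)v$, where $v$ is a power series in $z$
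close to $1$. The tangent space at such a point is
$S(\tau)H^*(X)[\![z]\!]$. We have $S(\tau)1=1+\tau/z+O(z^{-2})$.

\section{Geometry of small transitions}\label{sec:geom}
Since $\pi$ is small, it is crepant and is an isomorphism over $X_\reg$.
Therefore $X_\sing$ is terminal, and its singular locus has codimension at
least three. The next lemma extends a resolution of a fibre to a
modification of the total space.

\begin{lemma}\label{lem:embed}
Let $\cN$ be a variety and $X\subset\cN$ a subvariety of codimension $c$
with ideal $\ft=(t_1,\dots,t_c)$. Let $I\subset\cO_X$ be an ideal such that
$V=\Bl_IX$ is smooth. Write $I\cO_V=\cO(-D)$, and let
$\tilde I\subset\cO_\cN$ be the preimage of $I$. For $N\gg0$, the blowup
$\cN'$ of $\tilde I^N+\ft$ has the following properties.
\begin{enumerate}
\item The sections $t_1,\dots,t_c$ of $\cO_{\cN'}(1)$ cut out $V$. Hence
$\cN'$ is smooth along $V$, and $V$ has normal bundle $\cO(-ND)^{\oplus c}$.
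\item Locally along $V$, the reduced exceptional divisor is
$D_{\rm red}\times\A^c$, and it meets $V$ in $D_{\rm red}\times0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $\Bl_{\tilde I}\cN$ by finitely many charts with coordinate rings
$R=\cO[\tilde I/h]$. In such a chart $V$ has the ideal
$\mathfrak a=(\ft R:h^\infty)$. Choose $N$ such that
$h^{N-1}\mathfrak a\subset\ft R$ in every chart. The common zero locus of
the sections $t_i$ is covered by the charts $R'=R[T_1,\dots,T_c]$ of
$\cN'$, where $T_i=t_i/h^N$. By the choice of $N$ we have
$\mathfrak a\subset h\cdot(T_1,\dots,T_c)R'$.

The $T_i$ vanish on the strict transform $V$, so it follows that
$R'/(T_1,\dots,T_c)=R/\mathfrak a$. This proves (1). It also follows that
$R'/(h)$ is a quotient of a polynomial ring in $c$ variables over $\cO_D$.
Thus $\{h=0\}$ is a closed subscheme of $D\times\A^c$. It contains
$D\times0$ and has the same pure dimension as $D\times\A^c$, which
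proves (2).
\end{proof}

\section{Invariants of the smooth locus}\label{sec:A}

\subsection{The degeneration formula}
We need the following consequence of the logarithmic degeneration formula
\cite{ACGS,Ran,MR}. Consider a projective degeneration over a curve, with
smooth total space and simple normal crossing special fibre. Fix insertions
from the special fibre, and sum a genus-zero descendant invariant of the
general fibre over the degrees that specialize to a given class. After a
base change and a toroidal modification, the result is a finite sum over
trees, as follows.
\begin{itemize}
\item Each vertex carries a component of the special fibre, a curve class
in it, and some of the markings. Each edge carries a non-zero contact order
with the boundary at both ends.
\item The term of a tree is a linear combination of products, over the
vertices, of virtual integrals on moduli spaces of logarithmic stable maps
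to the components. The integrand at a vertex is divisible by the insertions
at its markings.
\item The term of a tree with one vertex is the logarithmic invariant of
that component.
\end{itemize}
Logarithmic invariants are unchanged by toroidal modifications \cite{AW}.

\subsection{Proof of Theorem \ref{thm:A}}
Choose an ideal $I$, cosupported on the singular locus, such that
$V=\Bl_IX_\sing$ is smooth and dominates $X_\res$, and such that
$G=V\setminus X_\reg=\sum_jG_j$ is a simple normal crossing divisor.
Then $V$ is also the blowup of $I\cO_{X_\res}$.

Apply Lemma \ref{lem:embed} with $c=1$ to two families: the restriction of
$\cX$ to a general smooth curve through $0$, and $X_\res\times\A^1$.
In both cases the special fibre acquires simple normal crossings along $V$.
Take a log resolution that is an isomorphism near $V$ and on the general
fibre \cite{Sz}. We obtain degenerations of $X_\sm$ and of $X_\res$ whose
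special fibres map to $X_\sing$. In each of them $V$ is a component of
multiplicity one, it meets the other components along $G$, and the other
components lie over the singular locus.

We may assume that
\begin{equation}\label{eq:deg}
\deg\gamma+k=n-2-K\cdot\beta,
\end{equation}
since otherwise all terms of \eqref{eq:LR} vanish. Consider a tree that
contributes to either side. Since $\gamma$ is supported on $X_\reg$, the
marked vertex lies on $V$. Let $d_0$ be its class, $\beta_0$ the image of
$d_0$ in $X_\sing$, and $l$ the number of edges at this vertex.
Then $G_j\cdot d_0\ge0$ for all $j$, and $G\cdot d_0\ge l$.
Every $G_j$ has discrepancy at least one, because $X_\sing$ is terminal and
Gorenstein. So the virtual dimension at this vertex is
\[
n-2+l-(K_V+G)\cdot d_0\ \le\ n-2-K\cdot\beta_0-l\ \le\ n-2-K\cdot\beta-l .
\]
The second inequality holds because $\beta-\beta_0$ is effective.
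Comparing with \eqref{eq:deg} gives $l=0$, so the tree has one vertex.

Both sides of \eqref{eq:LR} therefore equal the sum of the logarithmic
invariants $\corr{\gamma\psi^k}^{(V,G)}_{d_0}$ over the effective classes
$d_0$ that map to $\beta$ and satisfy $G_j\cdot d_0=0$ for all $j$.
A combination of the $G_j$ is ample over $X_\sing$, so there are finitely
many such classes. The degeneration of $X_\res$ maps to $X_\res$, so the
formula applies there to each degree $d$ separately. Hence only the images
of these finitely many $d_0$ contribute on the left. \qed

\begin{remark}
We used nefness only for the rational curves that occur in an effective
decomposition of $\beta$. For example, \eqref{eq:LR} also holds if $K$ is
nef and $K\cdot\beta=0$.
\end{remark}

\subsection{Proof of Corollary \ref{cor:CY}}
The singular locus has dimension at most $n-3$, so
$H_c^{2n-4}(X_\reg)\to H^{2n-4}(X_\sing)$ is surjective. For $\beta\ne0$,
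apply the divisor equation and Theorem \ref{thm:A}. For $\beta=0$ the
divisor equation leaves only $d=0$, and both sides equal
$\int_{X_\sing}\alpha_1\alpha_2\alpha_3$. If $n=4$, a three-point invariant
of non-zero degree vanishes unless its insertions have degrees $1,1,2$ in
some order. \qed

\section{A master space}\label{sec:master}
In \S\S\ref{sec:master}--\ref{sec:B} we assume the hypotheses of Theorem
\ref{thm:B} and write $Y=X_\res$.

\subsection{Construction}
Shrink $B$ so that it is affine and has an \'etale map to $\A^b$ with $0$ as
its only zero. Let $\sigma\colon\cX\to\A^b$ be the composite, and let $H$ be
ample on $\cX$.

Replacing $A$ by a multiple replaces $q$ by a power of $q$. Adding $H$ to
$A$ multiplies $J_\beta^\res$ by $q^{H+H\cdot\beta}$, whose limit at $q=1$
can be absorbed in $U$. Neither change affects the theorem. We may
therefore take $A=-D$, where $D$ is a very general member of a linear
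system $|m\pi^*H-A_0|$ with $A_0$ relatively very ample and $m\gg0$.
This system is very ample on $X_\reg$. Since $\pi$ is small, $D$ is a prime
divisor. We have $Y=\Bl_IX_\sing$ for $I=\pi_*\cO(-D)$. The cosupport
$Z=\pi(D)$ of $I$ contains the singular locus.

A rational curve through a very general point of $Y$ is free. So the
$K$-trivial rational curves of bounded degree in $X_\sing$ lie in a proper
closed subset. Being very general, $Z$ is contained in none of these subsets.

Let $T=\C^\times$ act on the deformation to the normal cone
\[
M_0=\{(x,t,v)\in\cX\times\A^1\times\A^b:\sigma(x)=tv\}
\]
with weight $1$ on $t$ and weight $-1$ on $v$. Its equivariant parameter
is $\lambda$. The variety $M_0$ is normal and Gorenstein, and its fixed
locus is $X_\sing=\{t=v=0\}$. Blow up $\tilde I^N+(t,v)$ as in Lemma
\ref{lem:embed}. Then resolve the singularities by a procedure that commutes
with smooth morphisms \cite{Kol}. We obtain a smooth $T$-variety $M$ and a
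projective morphism
\[
\mu\colon M\to M_0
\]
that is an isomorphism outside $\{t=0,\ x\in Z\}$. The fixed locus of $M$ is
projective, and the general fibre of $M$ over $B\times_{\A^b}\A^{1+b}$ is
$X_\sm$.

Let $E_1,\dots,E_s$ be the exceptional prime divisors of $\mu$ and
$a_1,\dots,a_s$ their discrepancies. The equivariant class $\ell$ of the
bundle $\cO(1)$ of the first blowup is a combination of the $E_j$.
By Lemma \ref{lem:embed}:
\begin{itemize}
\item $Y$ is a fixed component, $\ell|_Y=-ND$, and the normal bundle of $Y$
has Chern roots $\ell+\lambda$ (once) and $\ell-\lambda$ ($b$ times).
\item Only one exceptional divisor, say $E_1$, meets $Y$. We have
$E_1|_Y=D$ and $a_1=N(b+1)$.
\item On every other fixed component $\ell$ has weight $\pm\lambda$, because
one of the sections $t,v_i$ of $\cO(1)$ is non-zero there.
\end{itemize}

\subsection{Coefficient rings}
A curve class $d$ in $M$ is recorded by the monomial $Q^\beta u^e$, where
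$\beta$ is its image in $\cX$ and $e=(E_j\cdot d)\in\Z^s$. Call
$|e|=\sum a_je_j$ the \emph{weight} of $e$. Then
$\deg Q^\beta=-K\cdot\beta\ge0$ and $\deg u^e=-|e|$. The variables
\[
y_j=\lambda^{a_j}u_j
\]
have degree zero. We write
$\partial_j=u_j\partial/\partial u_j=y_j\partial/\partial y_j$, with
$\lambda$ held fixed.

Choose $\Q$-linearly independent $\omega_j>0$ such that $-\sum\omega_jE_j$
is $\mu$-ample. Give $u^e$ and $y^e$ the valuation $-\sum\omega_je_j$.
A \emph{Novikov series} is one with finitely many terms below each
valuation. For a graded space $W$, let $W\langle u\rangle$ be the span of
the homogeneous Novikov series in $u$ with coefficients in $W$.

Let $\LL$ be the field of Novikov series in $y$ over $\Q$. Let
$\KK\subset R\subset\LL$ consist of the series whose terms have weight zero,
respectively weight $\ge0$. Let $F$ be the fraction field of $R$. If $w$ is
a monomial in $y$ of least positive weight, then $R\subset\KK[\![w]\!]$.
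So there are two embeddings
\[
\LL\supset F\subset\KK(\!(w)\!),
\]
both compatible with the $\partial_j$. One may think of them as expansions
near $X_\res$ and near $X_\sm$.

\subsection{The exceptional quantum connection}
Let $\bH$ be the image of the equivariant Chow ring of $M$ in
$A^*(M^T)[\lambda]$. It is a free $\Q[\lambda]$-module, and
$\bH[\lambda^{-1}]=A^*(M^T)[\lambda^{\pm1}]$. Let $S_0$ and
$\nabla_j=z\partial_j+E_j\star$ be the fundamental solution and the quantum
connection of $M$ at $Q=0$.

Define $\mu_*\colon\bH\to H_*(X_\sing)[\lambda^{\pm1}]$ by localization, and
put $[m]=\lambda(-\lambda)^b\mu_*(m)$. This is the Gysin restriction of the
direct image of $m$ to the fibre $\{t=v=0\}$. Hence it is a polynomial in
$\lambda$, and moving the fibre gives
\begin{equation}\label{eq:sp}
[m]\big|_{\lambda=0}=r_*(m|_{X_\sm}).
\end{equation}

\begin{lemma}\label{lem:link}
We have $J_M=\sum_\beta Q^\beta S_0(m_\beta)$, where
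$m_\beta\in\bH\langle u\rangle[z^{-1}]$ and
$[m_\beta]|_{\lambda=0,\,z=1}=r_*J_\beta^\sm$.
\end{lemma}

\begin{proof}
Write $S=S_0\sum_\beta Q^\beta G_\beta$ and
$H\star=H+\sum_{\beta\ne0}Q^\beta C_\beta$. Since $S_0$ commutes with $H$,
equation \eqref{eq:qde} gives
\[
z(H\cdot\beta)G_\beta+HG_\beta-G_\beta H
=\sum_{\beta'\ne0}G_{\beta-\beta'}C_{\beta'} .
\]
As $H$ is nilpotent, induction shows that $G_\beta$ is a polynomial in
$z^{-1}$ over $\operatorname{End}(\bH)\langle u\rangle$. Put
$m_\beta=G_\beta1$. On the fibre $X_\sm$, the operator $S_0$ restricts to
the identity and $J_M$ restricts to the $J$-function of $X_\sm$.
Now apply \eqref{eq:sp}.
\end{proof}

\subsection{Shift operators}\label{subsec:shift}
For $k\ge1$ consider the $M$-bundle over $\PP^1$ associated with $\cO(k)$.
A second copy of $\C^\times$, with parameter $z$, scales the coordinate
$\zeta$ of $\PP^1$. Let ${\rm Sec}_{k,e}$ be the moduli space of stable
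sections with $\beta=0$, with degrees $e$ on the $E_j$, and with markings
over $0$ and $\infty$. The shift operator is
\[
\bS_km=\sum_eu^e\ev_{\infty*}\bigl(\ev_0^*m\cap[{\rm Sec}_{k,e}]_\vir\bigr),
\]
where the direct image is defined by localization. On each fixed component
it satisfies
\begin{equation}\label{eq:shift}
S_0(\bS_km)(\lambda)=u^{k\epsilon}
\prod_\rho\frac{\prod_{c\le0}(\rho+cz)}{\prod_{c\le k\,{\rm wt}(\rho)}(\rho+cz)}
\;S_0(m)(\lambda+kz).
\end{equation}
Here $\rho$ runs over the Chern roots of the normal bundle, and $\epsilon_j$
is the $T$-weight of $E_j$ on the component. This is
\cite[Theorem 3.14]{Ir:shift}, following \cite{BMO}. The proof there is a
localization computation. It applies unchanged to $M$, whose fixed locus is
projective. We normalize
\[
\bS=\frac{\lambda+z}{(-\lambda)^b}\,\bS_1,
\quad\text{so that}\quad
\bS^k=\frac{\prod_{c=1}^k(\lambda+cz)}{\prod_{c=0}^{k-1}(-\lambda-cz)^b}\,\bS_k.
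\]
By \eqref{eq:shift}, $\bS$ commutes with the $\nabla_j$, and
$\bS\lambda=(\lambda+z)\bS$.

Along a section we have $t\in H^0(\cO(k))$ and
$v\in H^0(\cO(-k))^{\oplus b}=0$. So there is a proper map
${\rm Sec}_{k,e}\to X_\sing\times H^0(\cO(k))$. The kernel of
$t\mapsto t(\infty)$ has weights $\lambda+z,\dots,\lambda+kz$. Hence
\[
x_k=\prod_{c=1}^k(\lambda+cz)\cdot\bS_km
\]
lies in $\bH[z]\langle u\rangle$ and is represented by cycles in $\{v=0\}$.
For such a class, $\lambda\mu_*(x_k)$ is a polynomial in $\lambda$, and its
value at $\lambda=0$ is obtained by restricting to $t=1$. We can therefore
define
\[
\Psi_k(m)=[\bS^km]\big|_{\lambda=0}=\sum_eu^e\,\Psi_{k,e}(m)\qquad(k\ge0).
\]
The condition $t(\infty)=1$ says that $t$ is a monic polynomial, and the
monic polynomials contract equivariantly to $\zeta^k$. Thus for $k\ge1$
\begin{equation}\label{eq:Psi}
\Psi_{k,e}(m)\prod_{c=1}^{k-1}(-cz)^b
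=\text{the image in $H_*(X_\sing)[z]$ of }\
\ev_0^*m\cap\bigl[{\rm Sec}_{k,e}|_{t=\zeta^k}\bigr]_\vir .
\end{equation}
For $k\ge1$ we have
\begin{equation}\label{eq:Psiprop}
\begin{gathered}
\Psi_k(\lambda m)=kz\,\Psi_k(m),\qquad
\Psi_k(\lambda^b\bS m)=(kz)^b\Psi_{k+1}(m),\\
\Psi_k(\nabla_jm)=z\partial_j\Psi_k(m).
\end{gathered}
\end{equation}
The last identity holds because $E_j\star x_k$ is represented by cycles in
$\{t=v=0\}$.

\subsection{Restriction to the resolution}
Let $\Gamma_z(x)$ be the Stirling series of $z^{x/z}\Gamma(1+x/z)$. It
satisfies $\Gamma_z(x+z)=(x+z)\Gamma_z(x)$. On $Y$ we have, up to a factor
independent of $\lambda$,
\[
\frac{\Gamma_z(\lambda)\,\Gamma_z(-\lambda)^b}
{\Gamma_z(\ell+\lambda)\,\Gamma_z(\ell-\lambda)^b}
=\lambda^{a_1D/z}\Delta,
\]
where $\Delta=1+O(\lambda^{-1})$ and $\Delta\equiv1$ modulo $D$. For
$m\in\bH$ put
\[
\Phi(m)=y_1^{D/z}\,\Delta\cdot S_0(m)|_Y .
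\]
Each Novikov coefficient of $S_0(m)|_Y$ is a rational function of
$(\lambda,z)$, which we expand in $z/\lambda$. By \eqref{eq:qde} and
\eqref{eq:shift},
\begin{equation}\label{eq:Phiprop}
\Phi(\nabla_jm)=z\partial_j\Phi(m),\qquad
\Phi(\bS m)(\lambda,u)=\Phi(m)(\lambda+z,u).
\end{equation}
In what follows, powers of $\lambda$ are counted with $y$ held fixed.

\begin{proposition}\label{prop:Y}
Set $z=1$.
\begin{enumerate}
\item $\Phi(m)\in y_1^D\,A^*(Y)\otimes\LL(\!(\lambda^{-1})\!)$ for all
$m\in\bH$.
\item There is $g\in\LL$ of positive valuation such that, with
$f=(-1)^{bN}y_1e^g$ and $f^D=y_1^De^{gD}$, the coefficient of $\lambda^0$ in
$\Phi(m_\beta)$ is $J^\res_\beta(1/f)$ for every $\beta$.
\item $f\in R$, and $f\equiv1$ modulo $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
By virtual localization, $zJ_M|_Y$ lies on the Givental cone of $Y$ twisted
by the inverse Euler class of the normal bundle, and $S(m)|_Y$ is tangent to
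that cone \cite[Theorem 3.5]{FL}. Again only the projectivity of the fixed
locus is used. The quantum Riemann--Roch theorem \cite{CG} and the divisor
equation then give
\[
\Delta\cdot J_M|_Y=S_Y(\tau)v,\qquad \Delta\cdot S(m)|_Y=S_Y(\tau)v_m .
\]
Here the Novikov monomial of a class $d$ in $Y$ is
$Q^{\pi_*d}((-1)^{bN}y_1)^{D\cdot d}$. The vectors $\tau,v,v_m$ are
homogeneous of degrees $1,0,\deg m$, and $v,v_m$ are power series in $z$.

The variables $Q^\beta$, $z$ and all cohomology classes have non-negative
degree. So the powers of $\lambda$ in $v_m$ are at most $\deg m$. Those in
$v$ are at most zero, and the $\lambda^0$-term of $v$ is a scalar $c$.
Similarly $\tau=\lambda\tau'+\tau''+O(\lambda^{-1})$ with $\tau'\in H^0$ and
$\tau''\in H^0\oplus H^2$, and the $H^2$-part of $\tau''$ involves only
classes with $K\cdot\beta=0$. Thus
\begin{equation}\label{eq:lead}
\Delta\cdot J_M|_Y=e^{\lambda\tau'/z}\bigl(c\,S_Y(\tau'')1+O(\lambda^{-1})\bigr).
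\end{equation}

Now compute $J_M|_Y-1$ by localization. A fixed locus on which $\psi$ is
nilpotent contributes a polynomial in $z^{-1}$ divisible by $z^{-2}$. On any
other fixed locus, the marking lies on a component that leaves $Y$. Such a
component can meet $Y$ only in $D$. So the contribution is a cycle supported
on $D$, and also on the preimage of the curves in $X_\sing$ to which these
stable maps project.

In particular, the $H^0$-component of \eqref{eq:lead} is $1+O(z^{-2})$.
A term of $\tau'$ of least Novikov order would contribute a non-zero
multiple of $\lambda/z$. Hence $\tau'=0$, which proves (1). The coefficients
of $z^0$ and $z^{-1}$ now give $c=1$ and $\tau''\in H^2$. Moreover $\tau''$
is the coefficient of $\lambda^0z^{-1}$ in $J_M|_Y$. If $\beta\ne0$ and
$K\cdot\beta=0$, the cycles above have codimension at least two by the
choice of $D$. So $\tau''$ does not depend on $Q$, and $\tau''=gD$, where
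$g$ is the multiplicity at the generic point of $D$. Part (2) follows from
the divisor equation.

Let $h$ be a function on $\cX$ that cuts out $Z$ in $X_\sing$ near the
generic point of $Z$. There the map $(h,t,v)\colon M_0\to\A^{b+2}$ is smooth,
and the ideal that we blew up is $(h^N,t,v)$. Since the resolution commutes
with smooth morphisms, $g$ depends only on $b$ and $N$. To prove (3) we may
therefore take $\cX=\PP^1\times\A^b$, $Y=\PP^1$, and $D$ a point; the
argument above applies to this case too. By (2), $f$ is then the coefficient
of $\lambda^0Qz^{-2}$ in the $H^0$-component of $J_M|_Y$. Written in the
variables $u$, this component contains only non-negative powers of
$\lambda$, so $f\in R$. At $\lambda=0$ it is the $H^0$-component
$1+Qz^{-2}+\cdots$ of $J_{\PP^1}$. Hence the weight zero part of $f$ is $1$.
\end{proof}

\section{Jet schemes and polynomiality}\label{sec:jets}
The variety $X_\sing$ is a local complete intersection with rational
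singularities. By Musta\c{t}\u{a}'s theorem \cite[Theorem 0.1]{Mus}, its
scheme of $(k-1)$-jets is irreducible, hence of dimension $kn$, for every
$k\ge1$. We use this to prove the following.

\begin{theorem}\label{thm:poly}
Let $m\in\bH$ be homogeneous. Then $\Psi_{k,e}(m)$ is a polynomial function
of $k\ge0$, of degree at most $\deg m+|e|$.
\end{theorem}

Fix $e$, a lift of $m$ to the Chow ring, and an integer $L\ge1$ with
$L>\deg m+|e|$. Note that $\Psi_{0,e}=0$ for $e\neq0$. By Newton's
interpolation formula, it suffices to show for every such $L$ that
\begin{equation}\label{eq:diff}
\sum_{I\subset\{1,\dots,L\}}(-1)^{|I|}\,\Psi_{|I|,e}(m)=0.
\end{equation}
In \eqref{eq:Psi}, a section is a lift to $M$ of a constant arc in $\cX$
together with the function $t=\zeta^k$. We shall let both the arc and the
roots of $t$ move. Everything in this section is equivariant for the scaling
of $\zeta$, and cycles are taken on finite-dimensional approximations of the
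Borel construction.

\subsection{A family of arcs}
By Jouanolou's device there is an affine-space bundle $\cX'\to\cX$ with
$\cX'$ closed in some $\A^\nu$. Split the normal sequence of $\cX'$. Then
addition is an \'etale map $\Omega\to\A^\nu$ on an affine neighbourhood
$\Omega$ of the zero section in the normal bundle. The projection
$\Omega\to\cX$ is smooth. Pull-back from $H_*(X_\sing)$ to the Borel--Moore
homology of $X_\sing\times_\cX\Omega$ is injective, as one sees by
restricting to $\cX'$.

Let $\cP$ be the smooth scheme that parametrizes a point
$(\zeta_1,\dots,\zeta_L)\in\A^L$ and a morphism
\[
\Sigma=\Bigl\{\zeta\prod_i(\zeta-\zeta_i)=0\Bigr\}\longrightarrow\Omega .
\]
The composite $\Sigma\to\A^\nu$ extends uniquely to a polynomial map of
degree at most $L$. Pull $\Omega$ back along this map. We get an \'etale map
$\cU\to\cP\times\A^1$ with a section over $\Sigma$, and we delete the rest of
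the preimage of $\Sigma$. Let $\varphi\colon\cU\to\cX$ be the resulting
family of arcs. The constant arcs with all $\zeta_i=0$ form a copy of
$\Omega$ in $\cP$.

For $I\subset\{1,\dots,L\}$ put $t_I=\prod_{i\in I}(\zeta-\zeta_i)$. Let
$\cC_I\subset\cP$ be the subscheme where $t_I$ divides $\sigma\circ\varphi$.
It is given by $b|I|$ equations. Over each point of $\A^L$ it is smooth over
a product of jet schemes of $X_\sing$, so these equations form a regular
sequence. Write $\cC=\cC_{\{1,\dots,L\}}$, and define open subsets
\[
O_i=\{\zeta_i\ne0,\ \varphi(\zeta_i)\notin Z\}\subset\cC .
\]

\begin{lemma}\label{lem:codim}
The complement of $O_1\cup\dots\cup O_L$ has codimension at least $L$ in
$\cC$.
\end{lemma}

\begin{proof}
The locus where the $\zeta_i$ take exactly $j$ distinct non-zero values has
codimension $L-j$ in $\A^L$. On the complement of the $O_i$, the jet at each
of these $j$ values is based in $Z$. The jet schemes are irreducible, so
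this imposes at least $j$ further conditions.
\end{proof}

\subsection{Lifts of arcs}
Over $\cC$, each $I$ gives a morphism
\[
\varphi_I=\bigl(\varphi,\ t_I,\ (\sigma\circ\varphi)/t_I\bigr)
\colon\cU|_\cC\to M_0 .
\]
The derived pull-back of $\mu$ along $\varphi_I$ is an isomorphism outside
$\Sigma$. Glue it to $(\cC\times\PP^1)\setminus\Sigma$ to obtain a derived
scheme that is projective over $\cC\times\PP^1$. Let $\fM_I\to\cC$ be the
derived moduli stack of its genus-zero stable sections, with degrees $e$ on
the $E_j$ and with a marking over $\zeta=0$. It is proper over $\cC$ and has
an evaluation map $\ev\colon\fM_I\to[M/T]$.

\begin{lemma}
The stack $\fM_I$ is quasi-smooth, of virtual dimension $\dim\cC-|e|$.
\end{lemma}

\begin{proof}
Repeat the construction with the morphism $M\to\cX\times\A^1$ and the arcs
$(\varphi,t_I)$. This gives a derived stack $\fM_I'$ over $\cP$. Solving
$\sigma\circ\varphi=t_Iv$ for $v$ shows that $\fM'_I$ maps to $\cC_I$ and
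that $\fM_I=\fM_I'\times_{\cC_I}\cC$. The embedding $\cC\subset\cC_I$ is
regular, so it suffices to treat $\fM_I'$.

The stack of genus-zero prestable maps $C\to\PP^1$ of degree one, marked
over $0$, is smooth of dimension zero. Relative to its product with $\cP$,
the tangent complex of $\fM'_I$ is
\[
R\Gamma\bigl(C,[T_M\to T_{\cX\times\A^1}]\bigr),
\]
where the complex sits in degrees $0,1$ and is exact away from $\Sigma$.
Its $H^2$ is $H^1$ of the cokernel. The cokernel is supported over finitely
many points of $\PP^1$, and near those fibres it is a quotient of a trivial
bundle. Hence $H^2=0$. The Jacobian divisor of $M\to\cX\times\A^1$ is
$b\operatorname{div}(t)+\sum a_jE_j$, so the Euler characteristic is
$-b|I|-|e|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}
Suppose that $i\notin I$. Away from $\zeta=\zeta_i$, the maps $\varphi_I$ and
$\varphi_{I\cup\{i\}}$ differ by the action of $\zeta-\zeta_i\in T$. Over
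$O_i$ and near $\zeta=\zeta_i$, both land in the locus where $\mu$ is an
isomorphism. So we have a canonical isomorphism
\[
\fM_I|_{O_i}\cong\fM_{I\cup\{i\}}|_{O_i}.
\]
It respects $\ev$, because $\zeta_i\ne0$. These isomorphisms are given by
the $T$-action, so they compose coherently. We may thus glue all the $\fM_I$,
identifying $\fM_I$ and $\fM_{I'}$ over the intersection of the $O_i$ with
$i$ in the symmetric difference of $I$ and $I'$.

The result is a non-separated quasi-smooth Deligne--Mumford stack $\fM$ of
finite type. It has a virtual class \cite{Kr,STV}, which restricts to the
virtual class of each open substack $\fM_I$. Choose one cycle that represents
$\ev^*m\cap[\fM]_\vir$. Restrict it to $\fM_I$ and push it forward to $\cC$.
We obtain cycles $c_I$ of codimension $\deg m+|e|<L$ such that
\[
c_I|_{O_i}=c_{I\cup\{i\}}|_{O_i}
\]
as cycles, and not only up to rational equivalence. Hence
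$\sum_I(-1)^{|I|}c_I$ vanishes on every $O_i$. By Lemma \ref{lem:codim} it
is zero.

Finally, apply the Gysin map of $\Omega\subset\cP$. Let $k=|I|$. For $k\ge1$,
the derived restriction of $\fM'_I$ to $\Omega$ is the pull-back to $\Omega$
of ${\rm Sec}_{k,e}|_{t=\zeta^k}$. For $k=0$ it is $\Omega$ if $e=0$, and it
is empty otherwise. The additional equations that define $\fM_I$ restrict to
the coefficients of $\zeta^k,\dots,\zeta^{L-1}$ in $\sigma\circ\varphi$.
For $c\ge1$ the coefficient of $\zeta^c$ vanishes on constant arcs, so it
contributes its Euler class $(-cz)^b$. The constant coefficient, which occurs
when $k=0$, cuts out $X_\sing$. By \eqref{eq:Psi} and \eqref{eq:sp}, the
class of $c_I$ therefore restricts, for every $k\ge0$, to the pull-back of
\[
\Psi_{k,e}(m)\prod_{c=1}^{L-1}(-cz)^b .
\]
The product does not depend on $I$, and the pull-back is injective.
This proves \eqref{eq:diff}. \qed

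\section{Transition of the $J$-function}\label{sec:B}
We set $z=1$. Let $\theta$ be the substitution $\lambda\mapsto\lambda+1$ with
$u$ held fixed.

\subsection{A solution at the transition point}
For homogeneous $m\in\bH$, let $P_e$ be the polynomial with
$P_e(k)=\Psi_{k,e}(m)$, and put
\[
\Psi(m)=\sum_eP_e(\lambda)u^e=\sum_eP_e(\lambda)\lambda^{-|e|}y^e .
\]
By Theorem \ref{thm:poly}, the weights that occur are bounded below, and the
powers of $\lambda$ in the last sum are bounded above. The terms of a given
weight are determined by finitely many $\Psi_k(m)$, so they form a Novikov
series. Hence
\[
\Psi(m)\in H_*(X_\sing)\otimes\KK(\!(w)\!)(\!(\lambda^{-1})\!).
\]

Put $\cM=\bH\otimes_{\Q[\lambda]}F(\!(\lambda^{-1})\!)$, and extend $\Phi$
and $\Psi$ linearly to $\cM$. By homogeneity, the elements of
$\bH[z]\langle u\rangle$ define elements of $\cM$. Thus $m_\beta\in\cM$, and
$\nabla_j$ and $\bS$ act on $\cM$. The identities \eqref{eq:Psiprop} hold at
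$\lambda=k$ for every $k\ge1$, and each coefficient of $u^e$ is a polynomial
in $\lambda$. Together with \eqref{eq:Phiprop}, this gives
\begin{equation}\label{eq:both}
\Psi\nabla_j=\partial_j\Psi,\quad\Psi\bS=\theta\Psi,\qquad
\Phi\nabla_j=\partial_j\Phi,\quad\Phi\bS=\theta\Phi .
\end{equation}
Write $[\lambda^0]$ for the coefficient of $\lambda^0$ with $y$ held fixed.
In the variables $u$, the series $\Psi(m_\beta)$ has no negative powers of
$\lambda$, and its value at $\lambda=0$ is $\Psi_0(m_\beta)$. So Lemma
\ref{lem:link} gives
\begin{equation}\label{eq:limit}
[\lambda^0]\Psi(m_\beta)=r_*J_\beta^\sm+O(w).
\end{equation}

\subsection{Comparison of the two solutions}

\begin{proposition}\label{prop:transfer}
There are a finite-dimensional $F$-subspace
$\cE\subset y_1^DA^*(Y)\otimes\LL$ and an $F$-linear map
$U_0\colon\cE\to H_*(X_\sing)\otimes\KK(\!(w)\!)$ with the following
properties. The $\partial_j$ and the divisor classes of $\cX$ preserve $\cE$
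and commute with $U_0$. For every $\beta$,
\[
J^\res_\beta(1/f)\in\cE,\qquad
U_0\bigl(J_\beta^\res(1/f)\bigr)=r_*J^\sm_\beta+O(w).
\]
\end{proposition}

\begin{proof}
We first show that $\Psi$ factors through $\Phi$. Let $h=\dim A^*(Y)$, and
let $\partial_\ell$, $\nabla_\ell$ be the combinations of the $\partial_j$,
$\nabla_j$ that correspond to $\ell$. In a basis of $\bH[\lambda^{-1}]$ of
degree zero we have $\nabla_\ell=\partial_\ell+\lambda C$, where $C$ is a
matrix over $F$. Modulo terms of positive valuation, $C$ is the cup product
with $\ell/\lambda$. This is invertible on every fixed component other than
$Y$. So the eigenvalue $0$ of $C$ has multiplicity at most $h$.

Split $C$ into its nilpotent and invertible blocks. Their spectra are
disjoint, so the splitting extends to $\nabla_\ell$, order by order in
$\lambda^{-1}$. We get a subspace $\cM'\subset\cM$ of codimension at most
$h$, with a basis $\mathbf m$ such that
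$\lambda^{-1}\nabla_\ell\mathbf m=\mathbf mC'$ and $C'$ is invertible over
$F[\![\lambda^{-1}]\!]$. By \eqref{eq:both},
\[
\lambda^{-1}\partial_\ell\Psi(\mathbf m)=\Psi(\mathbf m)C'.
\]
Looking at the highest power of $\lambda$, we find $\Psi(\mathbf m)=0$.
In the same way $\Phi(\mathbf m)=0$.

On the other hand, $\Phi$ has rank at least $h$, because modulo terms of
positive valuation $y_1^{-D}\Phi(m)$ is $\Delta\cdot m|_Y$. Hence
$\ker\Phi=\cM'$. So $\Psi=\widetilde U\Phi$ for a linear map $\widetilde U$
on $\cV=\Phi(\cM)$.

By \eqref{eq:both}, the operators $\partial_j$ and $\theta$ preserve $\cV$
and commute with $\widetilde U$. The space $\cV$ is finite-dimensional over
the complete field $F(\!(\lambda^{-1})\!)$. It is therefore closed, and
$\widetilde U$ is continuous, for the $\lambda^{-1}$-adic topology. The
operator $\theta-1$ lowers the order in $\lambda$, so the series
$\log\theta$ converges to $\partial_\lambda|_u$. Consequently
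\[
\lambda\partial_\lambda\big|_y=\lambda\log\theta-\sum_ja_j\partial_j
\]
preserves $\cV$ and commutes with $\widetilde U$. On any given Laurent
series, $[\lambda^0]$ is a limit of polynomials in this operator. So
$[\lambda^0]$ also preserves $\cV$ and commutes with $\widetilde U$.

Let $\cE=[\lambda^0]\cV$, and let $U_0$ be the restriction of
$\widetilde U$. Then $\dim_F\cE\le h$. The divisor classes of $\cX$ commute
with $\Phi$ and $\Psi$, since the curves that these maps count are contracted
in $\cX$. The last assertion follows from Proposition \ref{prop:Y}(2) and
\eqref{eq:limit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
It remains to descend to the complex numbers. The element $q=1/f$ has
positive valuation, so $\Q(\!(q)\!)\subset\LL$. Let $\cE_0\subset\cE$ be the
$\Q(q)$-span of the derivatives of all the series $a\cup J^\res_\beta(q)$.
It lies in $\cE$ because $d/dq=(\partial q)^{-1}\partial$ on functions of
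$q$, where $\partial=\sum a_j\partial_j$ and $0\ne\partial q\in F$.

We claim that $F$ and $\Q(\!(q)\!)$ are linearly disjoint over $\Q(q)$.
The leading term of $f$ is $\pm y_1$. By successive approximation, every
element of $\LL$ therefore has a unique convergent expansion
\[
\sum_{0\le|e|<a_1}\ \sum_{i\in\Z}c_{e,i}\,y^ef^i,\qquad c_{e,i}\in\Q .
\]
Since $f\in R$, only $i\ge0$ occurs for an element of $R$. Since $f$ has
negative valuation, the coefficient of each $y^e$ is then a polynomial in
$f$. Given an $R$-linear relation among vectors over $\Q(\!(q)\!)$, we obtain
$\Q[f]$-linear relations by taking these coefficients. The claim follows.

Hence $\cE_0$ is a finite-dimensional differential module over $\Q(q)$.
Taking components in a basis of $H^*(Y)$ gives a full set of solutions in
$\Q(\!(q)\!)[\log q]$. So $q=0$ is a regular singular point, and these
solutions converge. This proves (a).

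By Proposition \ref{prop:Y}(3), $q-1$ is a non-zero element of
$w\KK[\![w]\!]$. So $\KK(\!(w)\!)$ is a finite, totally ramified extension of
$\KK(\!(q-1)\!)$. Take the normalized trace of this extension, and then
apply to each coefficient a $\Q$-linear map $\KK\to\Q$ with $1\mapsto1$.
The composite $\KK(\!(w)\!)\to\Q(\!(q-1)\!)$ is $\Q(q)$-linear and commutes
with $d/dq$. It sends $1$ to $1$ and $O(w)$ to $O(q-1)$. Composing it with
$U_0$, we get a formal solution
\[
U_1\colon\cE_0\to H_*(X_\sing)\otimes\Q(\!(q-1)\!),\qquad
U_1(a\cup J^\res_\beta)=r_*(a\cup J_\beta^\sm)+O(q-1).
\]

A formal Laurent series solution of a meromorphic linear system is the
asymptotic expansion of a holomorphic solution on any sufficiently narrow
sector \cite[Chapter 7]{vdPS}. Choose such a lift of $U_1$, and a path from
$0$ that reaches $1$ inside the sector. The components of the analytic
continuation along this path span all solutions of $\cE_0$. Hence the lift
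is obtained from the continuation by a constant linear map $U$. This
proves (b). \qed

\subsection{Proof of Corollary \ref{cor:D}}
By Deligne's invariant cycle theorem, the image of
$H^*(\cX)\to H^*(X_\sm)$ is the monodromy-invariant subspace. The Poincar\'e
pairing is non-degenerate on it by the Hodge--Riemann relations, so $r_*$ is
injective on it. It contains every class $a\cup J^\sm_\beta$.

The operator $Q^{-p}PQ^p$ acts on each coefficient through polynomials in
$p$ whose coefficients are regular at $q=1$. Apply $U$ to each coefficient of
the equation $Q^{-p}P\sum_\beta Q^{p+\beta}J_\beta^\res=0$, let $q\to1$, and
use the injectivity of $r_*$. \qed

\section{Examples and a conjecture}\label{sec:ex}

\subsection{Example: $\Gr(2,4)$}
In the notation of \cite[\S5]{IX}, the toric divisors of $X_\res$ have
classes $m_1$, $m_2$ and $m_1-m_2$, each occurring twice. By the mirror
theorem \cite{Giv}, Theorem \ref{thm:A} for the point class reads
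\[
\sum_{d=0}^k\frac1{k!^2\,d!^2\,(k-d)!^2}=\frac{(2k)!}{k!^6},
\]
which is Vandermonde's identity. Theorem \ref{thm:B} applies as well, with
$B$ the space of all quadrics in $\PP^5$.

\subsection{Example: a divergent sum}\label{subsec:div}
Let $W=\PP(\cO\oplus\cO(2))$ over $\PP^5$. Let $H$ be the hyperplane class
and $S=\{s=0\}$ the section with normal bundle $\cO(-2)$. Take a further
$\PP^1$ with coordinates $a_1,a_2$ and point class $h$. Let $X_\res$ be the
$\PP^2$-bundle over $W\times\PP^1$ whose fibre coordinates $b_0,b_1,b_2$ have
classes
\[
\xi,\qquad\xi-h-H,\qquad\xi-h+S+H .
\]
The products $x_{ij}=a_ib_j$ ($j=1,2$), together with $b_0$, define a small
contraction onto the quadric bundle $x_{11}x_{22}=x_{12}x_{21}$ over $W$.
It is smoothed by $x_{11}x_{22}-x_{12}x_{21}=tsb_0^2$.

We have $-K=3\eta+2H$, where $\eta=\xi+S+2H$ is base point free. So no
effective class has $c_1=1$. Every non-zero effective class with $c_1=0$ is
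negative on at least two toric divisors. Hence the mirror map is trivial.

Let $d_j$ be the class of bidegree $(1,j)$ in
$\{s=b_1=b_2=0\}=\PP^5\times\PP^1$. All the $d_j$ have the same image in
$X_\sing$. By \cite{Giv}, $J_{d_j}(1)$ is the direct image from
$\PP^5\times\PP^1$ of
\[
-\frac{1+2H}{(1+H)^6}\prod_{i=1}^j\Bigl(1+\frac H{h+i}\Bigr)^2 .
\]
Taking the coefficient of $hH$ gives
\[
\sum_{j\ge0}\corr{H^4\psi^5}^\res_{0,1,d_j}q^j
=\frac{2\operatorname{Li}_2(q)}{1-q}.
\]
So the condition on the support of $\gamma$ in Theorem \ref{thm:A} cannot be
dropped.

\subsection{A conjecture}
Our proof of Theorem \ref{thm:B} needs a smooth space of arcs in $\cX$,
whereas Theorem \ref{thm:A} holds for all singularities. This suggests the
following.

\begin{conjecture}
Theorem \ref{thm:B} holds for every small transition with $-K$ nef.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{ACGS} D.~Abramovich, Q.~Chen, M.~Gross and B.~Siebert,
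Decomposition of degenerate Gromov--Witten invariants,
\emph{Compos. Math.} 156 (2020).

\bibitem{AW} D.~Abramovich and J.~Wise,
Birational invariance in logarithmic Gromov--Witten theory,
\emph{Compos. Math.} 154 (2018).

\bibitem{BMO} A.~Braverman, D.~Maulik and A.~Okounkov,
Quantum cohomology of the Springer resolution,
\emph{Adv. Math.} 227 (2011).

\bibitem{CG} T.~Coates and A.~Givental,
Quantum Riemann--Roch, Lefschetz and Serre,
\emph{Ann. of Math.} 165 (2007).

\bibitem{FL} H.~Fan and Y.-P.~Lee,
On Gromov--Witten theory of projective bundles, arXiv:1607.00740.

\bibitem{Giv} A.~Givental,
A mirror theorem for toric complete intersections,
\emph{Progr. Math.} 160, Birkh\"auser, 1998.

\bibitem{Hu} J.~Hu,
Gromov--Witten invariants of blow-ups along points and curves,
\emph{Math. Z.} 233 (2000).

\bibitem{Ir:shift} H.~Iritani,
Shift operators and toric mirror theorem, arXiv:1411.6840.

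\bibitem{Ir:blowup} H.~Iritani,
Quantum cohomology of blowups, arXiv:2307.13555.

\bibitem{IX} H.~Iritani and J.~Xiao,
Extremal transition and quantum cohomology: examples of toric degeneration,
arXiv:1504.05013.

\bibitem{Kol} J.~Koll\'ar,
\emph{Lectures on Resolution of Singularities},
Princeton University Press, 2007.

\bibitem{Kr} A.~Kresch,
Cycle groups for Artin stacks, \emph{Invent. Math.} 138 (1999).

\bibitem{LWW} S.-Y.~Lee, C.-L.~Wang and S.-S.~Wang,
Quantum extremal transitions and special L-values, arXiv:2508.01374.

\bibitem{LLW} Y.-P.~Lee, H.-W.~Lin and C.-L.~Wang,
Towards $A+B$ theory in conifold transitions for Calabi--Yau threefolds,
arXiv:1502.03277.

\bibitem{LR} A.-M.~Li and Y.~Ruan,
Symplectic surgery and Gromov--Witten invariants of Calabi--Yau 3-folds,
\emph{Invent. Math.} 145 (2001).

\bibitem{Li:DT} J.~Li,
Zero dimensional Donaldson--Thomas invariants of threefolds,
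\emph{Geom. Topol.} 10 (2006).

\bibitem{MR} D.~Maulik and D.~Ranganathan,
Logarithmic enumerative geometry for curves and sheaves, arXiv:2311.14150.

\bibitem{Mi} R.~Mi,
Gromov--Witten theory under degree-4 Type II extremal transitions,
arXiv:1810.05783.

\bibitem{MS} R.~Mi and M.~Shoemaker,
Extremal transitions via quantum Serre duality, arXiv:2006.09907.

\bibitem{Mus} M.~Musta\c{t}\u{a},
Jet schemes of locally complete intersection canonical singularities,
\emph{Invent. Math.} 145 (2001).

\bibitem{NNU} T.~Nishinou, Y.~Nohara and K.~Ueda,
Toric degenerations of Gelfand--Cetlin systems and potential functions,
\emph{Adv. Math.} 224 (2010).

\bibitem{vdPS} M.~van der Put and M.~Singer,
\emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{Ran} D.~Ranganathan,
Logarithmic Gromov--Witten theory with expansions,
\emph{Algebr. Geom.} 9 (2022).

\bibitem{STV} T.~Sch\"urg, B.~To\"en and G.~Vezzosi,
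Derived algebraic geometry, determinants of perfect complexes, and
applications to obstruction theories for maps and complexes,
\emph{J. Reine Angew. Math.} 702 (2015).

\bibitem{Sz} E.~Szab\'o,
Divisorial log terminal singularities,
\emph{J. Math. Sci. Univ. Tokyo} 1 (1994).

\bibitem{Ton} D.~Tonkonog,
String topology with gravitational descendants, and periods of
Landau--Ginzburg potentials, arXiv:1801.06921.

\end{thebibliography}
\end{document}
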